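\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\newcommand{\myparagraph}[1]{\par\vspace{2mm}\noindent{\bf\boldmath #1}}
\newcommand{\core}{\mathrm{CORE}}
\newcommand{\ejrp}{\mathrm{EJR{+}}}
\newcommand{\Thiele}{\mathrm{Thiele}}
\newcommand{\Top}{\mathrm{Top}_k(\vec p)}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\one}{\mathbf 1}

\title{Core Stability in Random Approval Elections, by Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each of $n$ voters approves each alternative $a$ independently with probability $p_a$. In \emph{A Linear Theory of Multi-Winner Voting}, Xia proved that with probability $1-\exp(-\Omega(n))$, every committee made of $k$ most probable alternatives is core-stable. We give a three-paragraph proof of this theorem. It replaces the original computation with binomial distributions by one observation: $k+1$ identically distributed random variables whose sum is at most $1$ have mean at most $1/(k+1)$. The only outside result used is Hoeffding's inequality.

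The proof gives an explicit error bound whose rate does not depend on the approval probabilities, and it covers $\ejrp$ as well. We also give short proofs of the accompanying theorems that Thiele methods are core-stable and resolute with high probability.
\end{abstract}

\section{Introduction}

In approval-based committee voting, $n$ voters report which of $m$ alternatives they approve, and $k$ alternatives are elected. Core stability~\cite{Aziz17} is among the most demanding notions of proportionality for this problem. It requires that no group of voters can spend its share of the seats on a set that all of its members prefer to the elected committee.

Familiar rules violate core stability in the worst case, but random elections behave much better. Xia~\cite{Xia25} showed that when approvals are independent, the committees of most probable alternatives are all core-stable, except with exponentially small probability. His proof estimates, for each possible deviation, the probability that a voter prefers it to the committee. The estimate comes from a calculation with binomial distributions. Can one see why the theorem is true without this calculation?

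\subsection{Our contributions}

No single statement in~\cite{Xia25} is labeled as the main theorem. We take it to be the theorem on the core (Theorem~16 there), from which that paper derives its conclusions on non-emptiness of the core and on core stability of Thiele methods.

\myparagraph{Contribution 1: A short proof of the main theorem (Section~\ref{sec:axioms}).}
We prove the theorem in full, with an explicit bound valid for all $m,k,n$ and $\vec p$ (Thm.~\ref{thm:core}). A coupling reduces the problem to Impartial Culture. There, any deviation forces one of $m$ sample averages to reach $1/k$, while by symmetry each of them has mean at most $1/(k+1)$. The same averages control $\ejrp$ (Coro.~\ref{coro:ejrp}), which has a separate proof in~\cite{Xia25}.

\myparagraph{Contribution 2: The accompanying theorems.}
The abstract of~\cite{Xia25} announces two further likelihood results, and we prove both at their original rates: Thiele methods satisfy core stability (Thm.~\ref{thm:thiele-core}) and are resolute (Thm.~\ref{thm:resolute}). Appendix~\ref{app:learning} shortens the proof of the upper bound that~\cite{Xia25} uses for learning voting rules (Thm.~\ref{thm:ndim}). None of this is needed for Theorem~\ref{thm:core}. We do not revisit the other results of~\cite{Xia25}.

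\subsection{Related work and discussions}

\myparagraph{The original proof.}
The only earlier proof of the main theorem that we know is Xia's. It has four parts:
\begin{itemize}
\item[(i)] the polyhedral theorem of~\cite{Xia21} reduces the claim to an inequality about one vote;
\item[(ii)] splitting the vote into three parts turns this into a comparison of two Poisson binomial variables;
\item[(iii)] two applications of stochastic dominance replace these by binomial variables;
\item[(iv)] the resulting double sum is reindexed and bounded using binomial identities.
\end{itemize}
Replacing (i) by Hoeffding's inequality is routine. Our coupling is the idea of (iii), with the same threshold, applied once to the whole profile. The real saving is that (ii) and (iv) disappear. We never write down the distribution of a count, and we do not distinguish deviations by their size or by their overlap with the committee.

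\myparagraph{Certificates of proportionality.}
The weights in our proof are not new. For an unelected alternative they are the marginal gains of proportional approval voting (PAV), and averaging such gains over $k+1$ alternatives comes from the swap argument for PAV~\cite{Aziz17,Aziz18}. Peters and Skowron~\cite{PS20} use these gains to approximate the core, and Halpern et al.~\cite{Halpern23} use them to certify extended justified representation from sampled votes. Becker, Greger and Peters~\cite{BGP26} call the weights the \emph{uniform payment system}. Our step ``Modeling'' and its variant for $\ejrp$ are easy special cases of their payment certificate. What we add is that, after the coupling, symmetry makes this certificate valid for every top committee, with no optimization or swap. Related comparisons between independent random sets underlie the stable lotteries of Cheng et al.~\cite{Cheng19}.

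\myparagraph{Non-emptiness of the core.}
The core is now known to be non-empty at every profile~\cite{BGP26}. This supersedes one consequence of Xia's theorem. It does not give the theorem itself, which names stable committees before the votes are drawn, and under Impartial Culture says that all committees are stable. We do not use the existence result.

\myparagraph{Likelihood analysis.}
Under Impartial Culture, Elkind et al.~\cite{Elkind23} study justified representation, and Han et al.~\cite{Han25} study average justified representation. Our lower bound on the probability of ties counts lattice points, as the polyhedral approach~\cite{Xia21} does.

\section{Preliminaries}

{\bf Committees and profiles.}
The alternatives are $[m]=\{1,\ldots,m\}$, and $1\le k<m$. A \emph{committee} is a $k$-subset of $[m]$. A \emph{profile} $P=(A_1,\ldots,A_n)$ lists one vote $A_j\subseteq[m]$ for each voter $j$. We write $\one[\cdot]$ for an indicator.

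\myparagraph{Proportionality axioms.}
A group $N\subseteq[n]$ \emph{blocks} a committee $W$ with a non-empty set $T\subseteq[m]$ if
\[
|N|\ge |T|\,n/k\qquad\text{and}\qquad |A_j\cap T|>|A_j\cap W|\ \text{ for all }j\in N.
\]
The committees that are not blocked form $\core(P)$~\cite{Aziz17}. A committee $W$ lies in $\ejrp(P)$~\cite{BP23} unless there are $a\notin W$, $\ell\in[k]$, and at least $\ell n/k$ voters $j$ with $a\in A_j$ and $|A_j\cap W|<\ell$.

\myparagraph{Thiele methods.}
A \emph{scoring vector} $\vec s$ consists of reals $s_0\le\cdots\le s_k$ with $s_0<s_k$.\footnote{The proofs in~\cite{Xia25} also use monotonicity, and it is needed. For $\vec s=(2,1,0)$ and $\vec p=(0.9,0.1,0.1)$, with high probability the winner is $\{2,3\}$ and it is blocked with $\{1\}$.} The score of $W$ is $\sum_j s_{|A_j\cap W|}$, and $\Thiele_{\vec s}(P)$ is the set of committees of highest score.

\myparagraph{Random profiles.}
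For $\vec p\in[0,1]^m$, a vote drawn from $\pi_{\vec p}$ contains each alternative $a$ independently with probability $p_a$. We write $P\sim(\pi_{\vec p})^n$ for $n$ independent such votes. The case where all $p_a$ equal $q$ is \emph{Impartial Culture}, $\IC_q$. The set $\Top$ consists of the committees $W$ with $p_a\ge p_b$ for all $a\in W$ and $b\notin W$.

\myparagraph{Hoeffding's inequality~\cite{Hoeffding63}.}
If $X_1,\ldots,X_n$ are independent, lie in an interval of length $c$, and have means at most $\mu$, then $\Pr(\sum_jX_j\ge n(\mu+\epsilon))\le\exp(-2n\epsilon^2/c^2)$ for every $\epsilon>0$.

\section{Analysis: Likelihood by Symmetry}

\subsection{Likelihood of core stability}
\label{sec:axioms}

For fixed $m$, $k$ and $\vec p$, the bound below is $1-\exp(-\Omega(n))$, which is~\cite[Theorem~16]{Xia25}.

\begin{thm}[\bf Main theorem]
\label{thm:core}
For all $1\le k<m$, all $n\ge1$, and all $\vec p\in[0,1]^m$,
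\[
\Pr\nolimits_{P\sim(\pi_{\vec p})^n}\big(\Top\subseteq\core(P)\big)\ \ge\ 1-m\binom mk\exp\Big(-\frac{2n}{k^2(k+1)^2}\Big).
\]
\end{thm}

\begin{proof}
Fix $W\in\Top$ and let $q=\min_{a\in W}p_a$.

\myparagraph{Coupling.}
Draw independent uniform variables $U_{ja}\in[0,1]$ and set
\[
A_j=\{a:U_{ja}\le p_a\},\qquad B_j=\{a:U_{ja}\le q\}.
\]
Then $P=(A_j)_j\sim(\pi_{\vec p})^n$ and $Q=(B_j)_j\sim(\IC_q)^n$. The vote $A_j$ arises from $B_j$ by adding members of $W$ and deleting non-members. Neither operation increases $|B_j\cap T|-|B_j\cap W|$, whatever $T$ is. So if $W$ is blocked at $P$, it is blocked at $Q$.

\myparagraph{Modeling.}
For $a\in[m]$ and a vote $B$, let
\[
x_a(B)=\frac{\one[a\in B]}{1+|B\cap W|}\in[0,1].
\]
If $|B\cap T|>|B\cap W|$, then $\sum_{a\in T}x_a(B)\ge1$. Hence if a group blocks $W$ with $T$ at $Q$, then $\sum_{a\in T}\sum_{j}x_a(B_j)\ge|T|\,n/k$, and so some alternative $a$ satisfies
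\begin{equation}
\label{eq:bad}
\sum\nolimits_{j=1}^n x_a(B_j)\ge n/k.
\end{equation}

\myparagraph{Analyzing likelihood.}
Fix $a\in[m]$ and a set $S\supseteq W\cup\{a\}$ of size $k+1$, which exists because $k<m$. Let $B\sim\IC_q$. The $k+1$ variables
\[
\frac{\one[b\in B]}{|B\cap S|}\qquad(b\in S,\text{ with }0/0=0)
\]
are identically distributed and sum to at most $1$, so each has mean at most $\frac1{k+1}$. The one with $b=a$ is at least $x_a(B)$, because $|B\cap S|\le1+|B\cap W|$. Thus $\mathbb E\,x_a(B)\le\frac1{k+1}$. By Hoeffding's inequality with $\epsilon=\frac1k-\frac1{k+1}$, the event~\eqref{eq:bad} has probability at most $\exp\big(-\frac{2n}{k^2(k+1)^2}\big)$. A union bound over $a$ and $W$ finishes the proof.
\end{proof}

The same events give~\cite[Theorem~17]{Xia25}.

\begin{coro}
\label{coro:ejrp}
Theorem~\ref{thm:core} holds with $\core(P)\cap\ejrp(P)$ in place of $\core(P)$.
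\end{coro}

\begin{proof}
Suppose that $a\notin W$ and $\ell$ witness a violation of $\ejrp$ at $P$. Each of the at least $\ell n/k$ voters involved has $a\in B_j$ and $|B_j\cap W|\le|A_j\cap W|\le\ell-1$, and so $x_a(B_j)\ge1/\ell$. Hence~\eqref{eq:bad} holds.
\end{proof}

\myparagraph{Discussions.}
Under Impartial Culture every committee lies in $\Top$, so with high probability all committees satisfy both axioms. For fixed $\vec p\in(0,1)^m$ the failure probability is in fact $\exp(-\Theta(n))$: a committee $W$ fails both axioms when all votes equal $\{a\}$ for some $a\notin W$. Finally, $m$ and $k$ need not be fixed. Since $m\binom mk\le m^{k+1}$, the failure probability is at most $\delta$ for every $\vec p$ once
\[
n\ge\tfrac12k^2(k+1)^2\big((k+1)\ln m+\ln(1/\delta)\big).
\]

\subsection{Likelihood of properties of Thiele methods}

In this subsection $m$, $k$, $\vec p\in(0,1)^m$ and the scoring vector $\vec s$ are fixed, and $P\sim(\pi_{\vec p})^n$. A single swap locates the winners. It takes the place of the inductive dominance argument in~\cite{Xia25}.

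\begin{lem}
\label{lem:top}
$\Pr\big(\Thiele_{\vec s}(P)\subseteq\Top\big)=1-\exp(-\Omega(n))$.
\end{lem}

\begin{proof}
Let $W\notin\Top$, and pick $a\in W$ and $b\notin W$ with $p_b>p_a$. Replacing $a$ by $b$ changes the score given by a vote $A$ by
\[
\big(\one[b\in A]-\one[a\in A]\big)(s_{Z+1}-s_Z),\qquad\text{where }Z=|A\cap(W\setminus\{a\})|.
\]
The two factors are independent. The first has mean $p_b-p_a>0$. The second has positive mean because $Z$ takes each value $0,\ldots,k-1$ with positive probability. By Hoeffding's inequality, the swap strictly raises the total score except with probability $\exp(-\Omega(n))$. Take a union bound over $W$.
\end{proof}

Combining Lemma~\ref{lem:top} with Theorem~\ref{thm:core} proves~\cite[Theorem~18]{Xia25}.

\begin{thm}[\bf Core stability of Thiele methods]
\label{thm:thiele-core}
$\Pr\big(\Thiele_{\vec s}(P)\subseteq\core(P)\big)=1-\exp(-\Omega(n))$.
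\end{thm}

The next statement is~\cite[Theorem~14]{Xia25}. Its first case is Lemma~\ref{lem:top}, and its second case is proved in Appendix~\ref{app:resolute}.

\begin{thm}[\bf Resoluteness]
\label{thm:resolute}
If $\vec s$ has integer entries, then
\[
\Pr\big(|\Thiele_{\vec s}(P)|=1\big)=
\begin{cases}
1-\exp(-\Omega(n))&\text{if }|\Top|=1,\\
1-\Theta(1/\sqrt n)&\text{otherwise.}
\end{cases}
\]
\end{thm}

\section{Future Work}

For constant $\delta$, Theorem~\ref{thm:core} needs $O(k^5\log m)$ voters. We have not tried to optimize this, and it would be good to know the true dependence on $k$. The proof also uses little about the distribution of a vote. It needs only that the vote arises from a permutation-invariant random set by adding members of $W$ and deleting non-members. Which natural models of correlated approvals admit such a coupling?

\appendix

\section{Remaining Proof of Theorem~\ref{thm:resolute}}
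\label{app:resolute}

We use a standard consequence of Stirling's formula. Consider a multinomial distribution with $n$ trials and $d+1$ classes of fixed positive probabilities. Every outcome has probability $O(n^{-d/2})$. For fixed $C$, every outcome within distance $C\sqrt n$ of the mean has probability $\Omega(n^{-d/2})$. Both bounds are uniform over the outcomes.

\begin{proof}
Let $|\Top|\ge2$, and normalize $s_0=0$. We show that the highest score is tied with probability $\Theta(1/\sqrt n)$.

\myparagraph{Upper bound.}
Fix committees $W\ne W'$ and an index $i$ with $s_i>s_{i-1}$. Choose an $i$-subset $A^*$ of $W$ that is not contained in $W'$. The vote $A^*$ gives $W$ a higher score than $W'$, while the vote $\emptyset$ gives them the same score. Condition on the set $J$ of voters who cast $A^*$ or $\emptyset$, and on all other votes. The number of votes $A^*$ is then binomial with $|J|$ trials and a fixed parameter in $(0,1)$, and at most one of its values makes $W$ and $W'$ tie. By Hoeffding's inequality, $|J|=\Omega(n)$ except with probability $\exp(-\Omega(n))$. So $W$ and $W'$ tie with probability $O(1/\sqrt n)$. Sum over all pairs.

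\myparagraph{Lower bound.}
Let $d=2^m-1$. Let $\vec y\in\mathbb Z^d$ count the non-empty votes of each type, and write its mean as $n\vec\mu$. The score of $W$ is a linear form $L_W(\vec y)$ with integer coefficients. These forms are pairwise distinct, as the votes $A^*$ show. Those with $W\in\Top$ agree at $\vec\mu$, because all top committees have the same multiset of approval probabilities.

The cones
\[
C_W=\{\vec z\in\mathbb R^d: L_W(\vec z)\ge L_{W'}(\vec z)\text{ for all }W'\in\Top\},\qquad W\in\Top,
\]
cover $\mathbb R^d$, so some $C_W$ has dimension $d$. It is not all of $\mathbb R^d$, so it has a facet $F=C_W\cap H$, where $H=\{L_W=L_{W'}\}$ for some other $W'\in\Top$. The cone $F$ is invariant under translation by multiples of $\vec\mu$. Fix a $(d-1)$-dimensional ball $D\subseteq F$. Then $n\vec\mu+\sqrt n\,D\subseteq F$. Since $H\cap\mathbb Z^d$ is a lattice of rank $d-1$, this ball contains $\Omega(n^{(d-1)/2})$ integer points.

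These points are within $O(\sqrt n)$ of $n\vec\mu$. For large $n$ they therefore have positive entries with sum less than $n$, and $\vec y$ equals each of them with probability $\Omega(n^{-d/2})$. Hence $\vec y\in F$ with probability $\Omega(1/\sqrt n)$. In that case $W$ and $W'$ share the highest score in $\Top$. By Lemma~\ref{lem:top}, both are then winners, outside an event of probability $\exp(-\Omega(n))$.
\end{proof}

\section{Learning: Sample Complexity of Parameterized Maximizers}
\label{app:learning}

Let $\psi$ assign a vector $\psi(P,d)\in\mathbb R^\eta$ to each profile $P$, over any preference space, and each decision $d$ in a finite non-empty set. Let $\mathcal F_\psi$ consist of the set-valued rules $f_{\vec w}(P)=\arg\max_d\psi(P,d)\cdot\vec w$ with $\vec w\in\mathbb R^\eta$. Profiles $P_1,\ldots,P_r$ are \emph{shattered} if there are outputs $D_t^0\ne D_t^1$ for each $t\le r$ such that all $2^r$ ways of choosing one output per profile are realized in $\mathcal F_\psi$. The \emph{Natarajan dimension} is the largest such $r$.

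The following is~\cite[Theorem~7]{Xia25}. Like the proof there, ours adapts~\cite[Theorem~29.7]{SSBD14}. We select one decision from each output instead of combining the features of all tied decisions, which removes the four-case analysis.

\begin{thm}
\label{thm:ndim}
The Natarajan dimension of $\mathcal F_\psi$ is at most $\eta$.
\end{thm}

\begin{proof}
Let $P_1,\ldots,P_r$ be shattered. For each $t$, name the two outputs so that $D_t^1\not\subseteq D_t^0$. Pick $d_t\in D_t^1\setminus D_t^0$ and $e_t\in D_t^0$, and let $\vec v_t=\psi(P_t,d_t)-\psi(P_t,e_t)$. Then $\vec v_t\cdot\vec w\ge0$ if $f_{\vec w}(P_t)=D_t^1$, and $\vec v_t\cdot\vec w<0$ if $f_{\vec w}(P_t)=D_t^0$.

If $r>\eta$, there is a relation $\sum_tc_t\vec v_t=\vec0$ with some $c_t<0$. Choose $\vec w$ so that $f_{\vec w}(P_t)$ is $D_t^0$ when $c_t<0$ and $D_t^1$ otherwise. Every term of $\sum_tc_t\,\vec v_t\cdot\vec w=0$ is then non-negative and at least one is positive, a contradiction.
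\end{proof}

\end{document}
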